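\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the PBW theorem for affine Yangians}
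\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the PBW theorem for affine Yangians by lifting a few vector fields
to derivations of the Yangian. The proof needs no coproduct, Yangian double
or shuffle algebra, and applies to every untwisted type except $A_1^{(1)}$.
We also give a short verification of the vertex representations of Guay,
Regelskis and Wendlandt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drinfeld's presentation of the Yangian \cite{Dr} makes sense for any
symmetrizable Kac-Moody algebra $\g$. Its leading terms define a Lie algebra
$\s$, and the Poincar\'e-Birkhoff-Witt (PBW) theorem asserts that the
natural surjection $\phi:U(\s)\to\gr Y(\g)$ is injective. In finite type
this goes back to Levendorskii \cite{Le1} (see also \cite[App.~B]{FT}), and
in affine type $A$ to Guay \cite{Gu}. Two proofs cover the simply laced
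affine types. Guay, Regelskis and Wendlandt \cite{GRW} map $Y(\g)$ to its
centrally extended double, represent the double of a larger Kac-Moody
algebra by vertex operators, and take tensor powers using the coproduct of
\cite{GNW}. Yang and Zhao \cite{YZ} compare $Y(\g)$ with a shuffle algebra,
building on work of Enriquez \cite{En}. A recent proof for affine super
Yangians \cite{VS} also relies on coproducts and tensor powers.

Our first aim is a simpler proof of the PBW theorem of \cite{GRW}
(Theorem \ref{T:PBW}). The Lie algebra $\s$ is a central extension of
$\g_0[s^{\pm1},t]$, graded by the degree in $t$. The vector fields
$s^n\partial_t$ act on $U(\s)$ and lower this degree, and an element killed
by all of them has degree zero. We show that they preserve $\ker\phi$. A
nonzero element of least degree in $\ker\phi$ would therefore lie in the
enveloping algebra of $\g'=[\g,\g]$, and Verma modules rule this out. The
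key step is to lift $s^{\pm1}\partial_t$ to $Y(\g)$. It comes down to one
identity (Lemma \ref{L:key}), which follows from Weyl group symmetry and a
parity argument. The Dynkin diagram need not be simply laced.

Lowering degrees with the shift automorphism, whose generator lifts
$\partial_t$, is a familiar device in finite type \cite{Le1,FT}. In affine
type it does not suffice, since $\partial_t$ kills the central elements
$s^k\,dt$. We know of no earlier use of lifts of $s^{\pm1}\partial_t$.

Our second aim is a short proof of the other main result of \cite{GRW}, the
vertex representation of the Yangian double (Theorem \ref{T:vertex}). The
operators are those of \cite{GRW}, which extend constructions of
Frenkel-Kac \cite{FK} and Iohara \cite{Io}. The method is the usual vertex
operator calculus, but we factor the operators so that every relation
follows from a single contraction formula. For an approach through quantum
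vertex algebras, see \cite{KL}.

Section \ref{S:Y} recalls the Yangian and its minimalistic presentation
\cite{Le2,GNW}, of which Appendix \ref{app} gives a short proof. Section
\ref{S:s} identifies $\s$, following \cite{MRY}, and studies the vector
fields. Section \ref{S:Verma} constructs Verma modules by the usual strategy
for triangular decompositions (compare \cite{He,YZ}). Section \ref{S:PBW}
proves the PBW theorem. Up to that point we quote only standard facts from
\cite{Ka} and Kassel's description of universal central extensions. Section
\ref{S:vertex} treats vertex representations, and ends with the injectivity
of the auxiliary map $\Psi_u$ of \cite{GRW}.

\section{The Yangian of \texorpdfstring{$\g$}{g}}\label{S:Y}

Until the end of Section \ref{S:PBW}, $\g$ is an untwisted affine Lie
algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, where $I=\{0,\dots,\ell\}$
and $\ell\ge2$. Let $\g_0$ be the underlying simple Lie algebra, with Cartan
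subalgebra $\h_0$, so that
\[
\g'=\g_0[s^{\pm1}]\oplus\C c=\n^-\oplus\h'\oplus\n^+,\qquad
\h'=\h_0\oplus\C c.
\]
We write $Q$ for the root lattice, $Q_+$ for its positive cone, $\delta$ for
the minimal positive imaginary root and $W$ for the Weyl group. Choose
Chevalley generators $x_i^\pm$ with $(x_i^+,x_i^-)=1$, and put
$h_i=[x_i^+,x_i^-]$ and $d_{ij}=\frac12(\al_i,\al_j)$. Then
$\al_j(h_i)=2d_{ij}=a_{ij}d_{ii}$. Finally, $\{a,b\}=ab+ba$.

\subsection{Definition of the Yangian}

Given elements $x_{ir}^\pm$, indices $i\ne j$ and $m=1-a_{ij}$, define
$S^\pm_{ij}[F]$, linear in $F\in\C[z_0,\dots,z_m]$, by
\[
S^\pm_{ij}[z_0^qz_1^{r_1}\cdots z_m^{r_m}]
=\ad(x^\pm_{ir_1})\cdots\ad(x^\pm_{ir_m})\,x^\pm_{jq}.
\]
We call $F$ \emph{symmetric} if it is symmetric in $z_1,\dots,z_m$.

\begin{definition}
The $\C[\hbar]$-algebra $Y_\hbar(\g)$ has generators $x_{ir}^\pm,h_{ir}$
$(i\in I,\ r\ge0)$ and relations
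\begin{gather}
[h_{ir},h_{jq}]=0,\label{HH}\\
[x^+_{ir},x^-_{jq}]=\delta_{ij}h_{i,r+q},\label{XX}\\
[h_{i0},x^\pm_{jq}]=\pm2d_{ij}x^\pm_{jq},\label{H0}\\
P^\pm_{ij}(r,q):=[h_{i,r+1},x^\pm_{jq}]-[h_{ir},x^\pm_{j,q+1}]
 \mp\hbar d_{ij}\{h_{ir},x^\pm_{jq}\}=0,\label{P}\\
R^\pm_{ij}(r,q):=[x^\pm_{i,r+1},x^\pm_{jq}]-[x^\pm_{ir},x^\pm_{j,q+1}]
 \mp\hbar d_{ij}\{x^\pm_{ir},x^\pm_{jq}\}=0,\label{R}\\
S^\pm_{ij}[F]=0\quad\text{for $i\neq j$ and $F$ symmetric}.\label{S}
\end{gather}
Its specialization at $\hbar=1$ is denoted $Y=Y(\g)$.
\end{definition}

We take $\hbar=1$ until Theorem \ref{T:flat}. The algebra $Y$ is $Q$-graded,
and $Y^\pm$ denotes the subalgebra generated by the $x^\pm_{ir}$. Extend
$z^r\mapsto x^\pm_{ir}$ and $z^r\mapsto h_{ir}$ to linear maps
$f\mapsto x_i^\pm[f]$ and $f\mapsto h_i[f]$ on $\C[z]$. Put
\[
h_i(u)=1+\sum_{r\ge0}h_{ir}u^{-r-1},\qquad
g_{ij}(u)=\frac{u+d_{ij}}{u-d_{ij}}.
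\]
Relations \eqref{H0} and \eqref{P} say that
$h_i(u)\,x_j^\pm[(u-z\mp d_{ij})f]=x_j^\pm[(u-z\pm d_{ij})f]\,h_i(u)$.
Expanding in $u^{-1}$, they are equivalent to
\begin{equation}\label{conj}
h_i(u)\,x_j^\pm[f]\,h_i(u)^{-1}=x_j^\pm[g_{ij}(u-z)^{\pm1}f].
\end{equation}
Define a linear map $T:\h'\to Y$ by $T(h_i)=h_{i1}-\frac12h_{i0}^2$. Then
\eqref{P} with $r=0$ reads
\begin{equation}\label{T}
[T(h),x^\pm_{jq}]=\pm\al_j(h)\,x^\pm_{j,q+1}.
\end{equation}
Note also that \eqref{XX} alone implies
\begin{equation}\label{RP}
[R^\pm_{ij}(r,q),x^\mp_{kp}]
=\pm\delta_{ik}P^\pm_{ij}(r+p,q)\pm\delta_{jk}P^\pm_{ji}(q+p,r).
\end{equation}

We shall use two anti-automorphisms $\omega,\sigma$, and derivations
$\theta_{k,p}$ $(k\in I,\ p\ge1)$:
\begin{align*}
\omega&: &x^\pm_{ir}&\mapsto x^\mp_{ir}, &h_{ir}&\mapsto h_{ir},\\
\sigma&: &x^\pm_{ir}&\mapsto(-1)^{r+1}x^\pm_{ir},
 &h_{ir}&\mapsto(-1)^{r+1}h_{ir},\\
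\theta_{k,p}&: &x^\pm_{ir}&\mapsto\pm\delta_{ik}x^\pm_{i,r+p},
 &h_{ir}&\mapsto0.
\end{align*}
Each of them preserves the span of each of the six families of relations. So
they are defined on $Y$, and also when some of the families are omitted.

\begin{theorem}[{\cite[Thm.~2.13]{GNW}; see Appendix \ref{app}}]\label{T:min}
The algebra $Y$ is presented by the generators $x^\pm_{ir},h_{ir}$ with
$r\in\{0,1\}$ and the following relations: \eqref{HH} with $r,q\le1$;
\eqref{XX} with $r+q\le1$; \eqref{H0} with $q\le1$; \eqref{P} and \eqref{R}
with $r=q=0$; and \eqref{S} with $F=1$.
\end{theorem}

\subsection{The classical limit}

Filter $Y$ by subspaces $\F_k$, giving $x^\pm_{ir}$ and $h_{ir}$ degree $r$.
By \eqref{T} and \eqref{XX}, $\F_k$ is spanned by the monomials in the
generators of degrees $0$ and $1$ with at most $k$ factors of degree $1$.

\begin{definition}
The Lie algebra $\s$ has generators $X^\pm_{ir},H_{ir}$ of degree $r$
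$(i\in I,\ r\ge0)$ and relations
\begin{gather*}
[H_{ir},H_{jq}]=0,\qquad [H_{ir},X^\pm_{jq}]=\pm2d_{ij}X^\pm_{j,r+q},\qquad
[X^+_{ir},X^-_{jq}]=\delta_{ij}H_{i,r+q},\\
[X^\pm_{i,r+1},X^\pm_{jq}]=[X^\pm_{ir},X^\pm_{j,q+1}],\qquad
\ad(X^\pm_{i0})^{1-a_{ij}}X^\pm_{jq}=0\quad(i\ne j).
\end{gather*}
\end{definition}

The symbols of $x^\pm_{ir},h_{ir}$ satisfy these relations. This gives a
surjection of graded algebras
\[
\phi:U(\s)\to\gr Y.
\]

The bracket $[X^\pm_{ir},X^\pm_{iq}]$ depends only on $r+q$ and is
antisymmetric, so it vanishes. It follows that $\ad X^\pm_{i0}$ acts
nilpotently on each generator of $\s$. Hence it is locally nilpotent on $\s$
and on $\gr Y$, and so $\ad x^\pm_{i0}$ is locally nilpotent on $Y$. We may
therefore define automorphisms
\[
\tau_i=\exp(\ad x^+_{i0})\exp(-d_{ii}^{-1}\ad x^-_{i0})\exp(\ad x^+_{i0})
\]
of $Y$, and likewise of $\s$ (compare \cite{GNW,Ko}). They permute the
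$Q$-graded components by the simple reflections.

\section{The Lie algebra \texorpdfstring{$\s$}{s} as a central extension}
\label{S:s}

\subsection{Identification of \texorpdfstring{$\s$}{s}}

Let $\mathcal A=\C[s^{\pm1},t]$. By Kassel's theorem \cite[Thm.~3.3]{Kl},
the universal central extension of $\g_0\otimes\mathcal A$ is
\[
\uu=(\g_0\otimes\mathcal A)\oplus\Omega^1(\mathcal A)/d\mathcal A,\qquad
[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\,b\,da.
\]
Integrating in $t$, one sees that $\Omega^1(\mathcal A)/d\mathcal A$ has a
basis consisting of $c=s^{-1}ds$ and the $s^{k-1}t^r\,ds$ with $k\in\Z$ and
$r\ge1$. Grade $\uu$ by $\deg t=1$. Its degree zero part is $\g'$. For
$x\in\g'$ the notation $xt^r$ has the obvious meaning, with
$ct^r=s^{-1}t^r\,ds$.

The following result and its proof are adapted from \cite[Prop.~3.5]{MRY}.

\begin{proposition}\label{P:uce}
The assignment $X^\pm_{ir}\mapsto x_i^\pm t^r$, $H_{ir}\mapsto h_it^r$
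defines an isomorphism $\s\to\uu$. Moreover, $\uu$ is the universal central
extension of $\g'[t]$.
\end{proposition}

\begin{proof}
The relations of $\s$ clearly hold modulo the center of $\uu$, whose weights
lie in $\Z\delta$. As $|I|\ge3$, the only relations with weight in
$\Z\delta$ have weight $0$. These hold because $t^q\,d(t^r)$ is exact. The
resulting map $\pi:\s\to\g_0\otimes\mathcal A$ is onto, since the
$x_i^\pm t^r$ generate $\g_0[s^{\pm1}]t^r$ under $\g'$.

We claim that $N=\ker\pi$ is central. The algebra $\s$ is the sum of the
span of the $H_{ir}$ and the subalgebras generated by the $X^+_{ir}$ and by
the $X^-_{ir}$. So the weights of $N$ lie in $Q_+\cup-Q_+$. None of them is
a nonzero multiple of a simple root, because the $X^\pm_{ir}$ with fixed $i$
and fixed sign commute and have independent images. Since the $\tau_i$
preserve $N$, the weights of $N$ in $Q_+$ form a $W$-stable set. An element
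$\beta$ of least height in one of its orbits has $(\beta,\al_i)\le0$ for all
$i$. As $(\beta,\delta)=0$, all these numbers vanish, and so
$\beta\in\Z\delta$. The same applies to $-Q_+$. Thus all weights of $N$ lie
in $\Z\delta$, which forces $[X^\pm_{ir},N]=0$ and proves the claim.

Universality now gives a map $\uu\to\s$ over $\g_0\otimes\mathcal A$. Both
algebras are perfect central extensions, so both composites are the
identity. Finally, $\g'[t]$ is the quotient of $\uu$ by the central elements
$s^{k-1}t^r\,ds$ with $k\ne0$, and a universal central extension is also
universal over each of its central quotients.
\end{proof}

From now on we identify $\s$ with $\uu$.

\subsection{Vector fields}

The Lie algebra of derivations of $\mathcal A$ acts by derivations on $\s$,
through the Lie derivative on forms, and hence on $U(\s)$. Put
\[
D_n=s^n\partial_t\quad(n\in\Z),\qquad \theta=ts\,\partial_s.
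\]

\begin{lemma}\label{L:lower}
A nonzero graded subspace $K\subset U(\s)$ which is stable under $\theta$,
$D_{-1}$, $D_0$ and $D_1$ contains a nonzero element of $U(\g')$.
\end{lemma}

\begin{proof}
Since $[D_n,[\theta,D_{\pm1}]]=(n\pm1)D_{n\pm1}$, the space $K$ is stable
under every $D_n$. Let $P\in K$ be a nonzero homogeneous element of least
degree. The $D_n$ lower the degree, so they all kill $P$. Symmetrization
commutes with derivations, so we may regard $P$ as an element of $\Sym(\s)$.

Put $y_{a,k,r}=a\otimes s^kt^r$ for $a$ in a basis of $\g_0$, and
$y_{*,k,r}=s^{k-1}t^r\,ds$. We have $y_{*,k,0}=0$ for $k\ne0$, and the
remaining $y$'s form a basis of $\s$. Letting $a$ also take the value $*$,
we have
\[
0=D_nP=\sum_{a,\,k,\,r\ge1}r\,y_{a,k+n,r-1}\,
\frac{\partial P}{\partial y_{a,k,r}}.
\]
For large $n$, the nonzero $y_{a,k+n,r-1}$ arising here are distinct
variables that do not occur in $P$. So the only variables of positive degree
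that can occur in $P$ are the $y_{*,k,1}$. Taking $n=-k$ then gives
$c\,\partial P/\partial y_{*,k,1}=0$, so these do not occur either.
\end{proof}

\section{Highest weight modules}\label{S:Verma}

In this section we show that $\phi$ is injective in degree zero.

\begin{lemma}\label{L:comm}
Relations \eqref{HH}--\eqref{P} imply that $R^\pm_{ij}(r,q)$ commutes with
every $x^\mp_{kp}$. Relations \eqref{HH}--\eqref{R} imply the same for
$S^\pm_{ij}[F]$ with $F$ symmetric.
\end{lemma}

\begin{proof}
The first statement is \eqref{RP}. For the second, $\omega$ reduces us to
the upper sign. The centralizer of all the $x^-_{kp}$ is stable under the
derivations $\theta_{k,p}$. Now $\theta_{i,p}$ multiplies $F$ by
$z_1^p+\dots+z_m^p$ and $\theta_{j,1}$ multiplies it by $z_0$. So it is
enough to treat the elements $S_q=S^+_{ij}[z_0^q]$.

Let $E=\ad x^+_{i0}$, $E_1=\ad x^+_{i1}$ and $A=\{x^+_{i0},\cdot\}$. The
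operators $A$ and $E$ commute, and \eqref{R} gives
\[
[E_1,E]=d_{ii}AE,\qquad E_1x^+_{jq}=Ex^+_{j,q+1}+d_{ij}Ax^+_{jq}.
\]
Since $2d_{ij}=(1-m)d_{ii}$, we obtain
\begin{align*}
\theta_{i,1}S_q&=\sum_{b=0}^{m-1}E^{m-1-b}E_1E^bx^+_{jq}\\
&=mS_{q+1}+\Bigl(md_{ij}+\tbinom m2d_{ii}\Bigr)AE^{m-1}x^+_{jq}=mS_{q+1}.
\end{align*}
Also $\theta_{j,1}S_q=S_{q+1}$. The Chevalley relations give
$[S_0,x^-_{k0}]=0$ for all $k$ \cite[\S3.3]{Ka}. Applying $\theta_{l,1}$
repeatedly, with $l\in\{i,j\}\setminus\{k\}$, we get $[S_q,x^-_{k0}]=0$ for
all $q$. Applying $\theta_{k,1}$ then gives $[S_q,x^-_{kp}]=0$ by induction
on $p$.
\end{proof}

\begin{proposition}\label{P:Verma}
For each $\lambda\in\h'^*$ there is a $Q$-graded $Y$-module $M(\lambda)$
with a nonzero vector $v$ of degree $0$ such that $x^+_{ir}v=0$,
$h_{i0}v=\lambda(h_i)v$, and $y\mapsto yv$ is a bijection
$Y^-\to M(\lambda)$.
\end{proposition}

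\begin{proof}
Let $M$ be the free algebra on the $x^-_{ir}$, which act by left
multiplication. Let $h_i(u)$ act as $1+\lambda(h_i)u^{-1}$ times the algebra
automorphism $x_j^-[f]\mapsto x_j^-[g_{ij}(u-z)^{-1}f]$ of $M[[u^{-1}]]$.
Define $x^+_{ir}$ recursively by $x^+_{ir}\cdot1=0$ and \eqref{XX}. Then
\eqref{HH}, \eqref{XX} and the lower case of \eqref{conj} hold. The two
sides of the upper case of \eqref{conj} both kill $1$, and both have
commutator $\delta_{jk}h_j[g_{ij}(u-z)ff']$ with $x_k^-[f']$. So they agree,
and \eqref{HH}--\eqref{P} hold on $M$.

By Lemma \ref{L:comm}, the $R^+_{ij}(r,q)$ act on $M$ by zero, since they
kill $1$. Let $J$ be the two-sided ideal of $M$ generated by the
$R^-_{ij}(r,q)$. It is stable under the $h_{kp}$, because the automorphisms
above preserve the span of its generators. It is then stable under the
$x^+_{kp}$, by \eqref{XX} and Lemma \ref{L:comm}. Thus
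\eqref{HH}--\eqref{R} hold on $M/J$.

Repeating this argument on $M/J$ with the $S^\pm_{ij}[F]$, we obtain a
$Y$-module $M(\lambda)$, and we let $v$ be the image of $1$. We have divided
only by relations that hold in $Y^-$. So there is a surjection
$M(\lambda)\to Y^-$, whose composite with $y\mapsto yv$ is the identity of
$M(\lambda)$. Hence both maps are bijective.
\end{proof}

\begin{corollary}\label{C:zero}
The map $\phi:U(\g')\to\F_0$ is an isomorphism. Identifying these two
algebras, we have $Y^\pm\cap U(\g')=U(\n^\pm)$.
\end{corollary}

\begin{proof}
Call $\lambda$ generic if $2(\lambda+\rho,\beta)\ne(\beta,\beta)$ for all
nonzero $\beta\in Q_+$, where $\rho(h_i)=d_{ii}$. Generic weights are
Zariski dense in $\h'^*$, and for them the Verma module $V(\lambda)$ of $\g$
is irreducible \cite[Prop.~9.10(a)]{Ka}. In that case the $\g'$-submodule of
$M(\lambda)$ generated by $v$ is $V(\lambda)$, and the action pairs
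$U(\n^+)_\beta$ perfectly with the component of degree $-\beta$.

Write a nonzero $y\in U(\g')$ as $\sum_by_be_b$, where $(e_b)$ is a
homogeneous basis of $U(\n^+)$ and $y_b\in U(\n^-)U(\h')$. Among the $b$
with $y_b\ne0$, choose one for which the weight $\beta$ of $e_b$ has least
height. Choose a generic $\lambda$ with $y_bv\ne0$. Then choose
$v'\in V(\lambda)$ of degree $-\beta$ with $e_{b'}v'=\delta_{bb'}v$ for all
$e_{b'}$ of weight $\beta$. The other $e_{b'}$ occurring in $y$ kill $v'$,
so $yv'=y_bv\ne0$. Hence $\phi(y)\ne0$.

If $y\in Y^-\cap U(\g')$, then $yv=y'v$ for some $y'\in U(\n^-)$, and
$y=y'$ by Proposition \ref{P:Verma}. The statement for $Y^+$ follows by
applying $\omega$.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt Theorem}\label{S:PBW}

\subsection{Lifting the vector fields}

For $h\in\h'$ write $hs^n=D_n(ht)\in\g'$. This has its usual meaning for
$h\in\h_0$, while $cs^n=0$ for $n\neq0$.

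\begin{lemma}\label{L:key}
For $n\in\{0,\pm1\}$ and $h,h'\in\h'$, we have
$[T(h),h's^n]=[T(h'),hs^n]$ in $Y$.
\end{lemma}

\begin{proof}
For $n=0$ both sides vanish. Let $n=\pm1$, and let $\mathcal B$ be the span
of the elements
\[
B(h,h')=[T(h),h's^n]-[T(h'),hs^n].
\]
They have weight $\pm\delta$, and $B$ is bilinear and antisymmetric.

\smallskip\noindent\textit{Step 1: $\mathcal B\subset U(\n^\pm)$.}
The class of $B(h,h')$ in $\F_1/\F_0$ is $\phi(D_n[ht,h't])=0$, so
$\mathcal B\subset\F_0=U(\g')$. Also $hs^n\in\n^\pm$, and $\ad T(h)$
preserves $Y^\pm$ by \eqref{T}, so $\mathcal B\subset Y^\pm$. Now apply
Corollary \ref{C:zero}.

\smallskip\noindent\textit{Step 2: $\tau_i\mathcal B=\mathcal B$ for all
$i$.}
Let $U_i\subset Y$ be the subalgebra generated by $x^+_{i0}$ and
$x^-_{i0}$. If $\al_i(h)=0$, then $T(h)$ and $hs^n$ commute with $U_i$, and
in particular are fixed by $\tau_i$. By \eqref{XX}, \eqref{R} and \eqref{T},
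the classes of $x^+_{i1},T(h_i),x^-_{i1}$ modulo $U_i$ transform under
$\ad x^\pm_{i0}$ as $x^+_i,h_i,x^-_i$ do. Hence
$\tau_iT(h_i)\in-T(h_i)+U_i$. Similarly $\tau_i(h_is^n)=-h_is^n$. For
$h,h'\in\ker\al_i$ it follows that
\[
\tau_iB(h,h')=B(h,h'),\qquad \tau_iB(h,h_i)=-B(h,h_i),
\]
and these elements span $\mathcal B$.

\smallskip\noindent\textit{Step 3: $\mathcal B\subset\g'$.}
By symmetrization, regard the elements of $\mathcal B$ as polynomials in a
basis of root vectors of $\n^\pm$. By Step 2, they lie in
$\Sym(\tau\n^\pm)$ for every product $\tau$ of the $\tau_i$. Each real root
is sent to its negative by an element of $W$, so no real root vector occurs
in them. They are therefore polynomials in $\bigoplus_{k>0}\h_0s^{\pm k}$.
Having weight $\pm\delta$, they lie in $\h_0s^{\pm1}$.

\smallskip\noindent\textit{Step 4: $\mathcal B=0$.}
The anti-automorphism $\sigma$ acts by $-1$ on $\g'$ and fixes each $T(h)$.
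So it fixes $[T(h),x]$ for every $x\in\g'$, and hence fixes $\mathcal B$
pointwise. By Step 3 it also acts on $\mathcal B$ by $-1$.
\end{proof}

\begin{proposition}\label{P:lift}
For $n\in\{0,\pm1\}$ there is a derivation $\sD_n$ of $Y$ such that
\[
\sD_n(x^\pm_{i0})=\sD_n(h_{i0})=0,\qquad
\sD_n(x^\pm_{i1})=D_n(X^\pm_{i1}),\qquad \sD_n(h_{i1})=D_n(H_{i1}),
\]
where the last two values lie in $\g'\subset Y$. It satisfies
$\sD_n\F_k\subset\F_{k-1}$.
\end{proposition}

\begin{proof}
We check that the Leibniz rule is compatible with the relations of Theorem
\ref{T:min}. Apart from $[h_{i1},h_{j1}]=0$, each of them equates a
homogeneous Lie polynomial $L$ of degree at most $1$, which vanishes in
$\s$, with a polynomial in the generators of degree $0$. The Leibniz rule
sends the latter to $0$. It sends $L$ to a Lie expression in elements of
$\g'$, equal to $D_n(L)=0$.

Since $\h'$ commutes with $\h's^n$, the remaining relation is sent to
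\[
[h_is^n,h_{j1}]+[h_{i1},h_js^n]=[T(h_i),h_js^n]-[T(h_j),h_is^n],
\]
which is zero by Lemma \ref{L:key}. The last assertion follows from the
description of $\F_k$ by generators of degrees $0$ and $1$.
\end{proof}

\subsection{Statement and proof of the main result}

The simply laced case of the next theorem is the PBW theorem of
\cite[Thm.~6.9]{GRW}.

\begin{theorem}\label{T:PBW}
Let $\g$ be of untwisted affine type other than $A_1^{(1)}$. Then
\[
\phi:U(\s)\cong U(\mathfrak{uce}(\g'[t]))\longrightarrow\gr Y(\g)
\]
is an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
For $n\in\{0,\pm1\}$, the derivation $\sD_n$ induces a derivation of $\gr Y$
of degree $-1$. Likewise $\theta_{0,1}$ induces one of degree $1$. The map
$\phi$ intertwines $D_n$ and $\theta$ with these derivations, as one sees on
the generators $X^\pm_{i0},H_{i1}$ of $\s$. So the graded subspace
$\ker\phi$ is stable under $\theta$, $D_{-1}$, $D_0$ and $D_1$. It meets
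$U(\g')$ trivially by Corollary \ref{C:zero}, so it is zero by Lemma
\ref{L:lower}.
\end{proof}

Flatness \cite[Thm.~6.10]{GRW} follows in the usual way.

\begin{theorem}\label{T:flat}
The map $x^\pm_{ir}\mapsto\hbar^rx^\pm_{ir}$, $h_{ir}\mapsto\hbar^rh_{ir}$
is an isomorphism from $Y_\hbar(\g)$ to the Rees algebra
$\bigoplus_k\hbar^k\F_k$. Hence $Y_\hbar(\g)$ is a free $\C[\hbar]$-module
and $Y_\hbar(\g)/\hbar Y_\hbar(\g)\cong U(\s)$.
\end{theorem}

\begin{proof}
Grade $Y_\hbar(\g)$ with $\deg\hbar=1$. The algebra $U(\s)$ surjects onto
$Y_\hbar(\g)/\hbar Y_\hbar(\g)$. So homogeneous lifts of a homogeneous basis
of $U(\s)$ span $Y_\hbar(\g)$ over $\C[\hbar]$, by induction on the degree.
By Theorem \ref{T:PBW}, their images form a $\C[\hbar]$-basis of the Rees
algebra.
\end{proof}

\section{Level one vertex representations}\label{S:vertex}

In this section $\g$ is any simply laced Kac-Moody algebra, with
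$(\al_i,\al_j)=a_{ij}=2d_{ij}$. Put $\eta=\hbar/2$, $u=z-w$,
$c^\pm_{ij}=\hbar d_{ij}\pm\eta$ and
$\delta(w,z)=\sum_{r\in\Z}w^rz^{-r-1}$.

\subsection{The vertex operators}

The centrally extended Yangian double $DY^{\mathsf c}_\hbar(\g)$ is defined
in \cite[Def.~3.1]{GRW}. An action of it with $\mathsf c=1$ on a
torsion-free $\C[\hbar]$-module amounts to operator-valued series
$x_i^\pm(z)$, together with $h_i^+(z)\in1+\hbar z^{-1}\mathrm{End}[[z^{-1}]]$
and $h_i^-(z)\in1+\hbar\,\mathrm{End}[[z]]$, such that
\begin{gather}
[h_i^\pm(z),h_j^\pm(w)]=0,\label{D1}\\
(u^2-(c^-_{ij})^2)\,h_i^+(z)h_j^-(w)
 =(u^2-(c^+_{ij})^2)\,h_j^-(w)h_i^+(z),\label{D2}\\
(u\mp c^-_{ij})\,h_i^+(z)x_j^\pm(w)
 =(u\pm c^+_{ij})\,x_j^\pm(w)h_i^+(z),\label{D3}\\
(u\mp\hbar d_{ij})\,h_i^-(z)x_j^\pm(w)
 =(u\pm\hbar d_{ij})\,x_j^\pm(w)h_i^-(z),\label{D4}\\
(u\mp\hbar d_{ij})\,x_i^\pm(z)x_j^\pm(w)
 =(u\pm\hbar d_{ij})\,x_j^\pm(w)x_i^\pm(z),\label{D5}\\
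\hbar[x_i^+(z),x_j^-(w)]=\delta_{ij}\bigl(\delta(w+\hbar,z)h_i^+(w+\eta)
 -\delta(w,z)h_i^-(z)\bigr),\label{D6}\\
\sum_{\pi\in S_m}\ad x_i^\pm(z_{\pi(1)})\cdots\ad x_i^\pm(z_{\pi(m)})\,
 x_j^\pm(w)=0\qquad(i\ne j,\ m=1-a_{ij}).\label{D7}
\end{gather}

Fix a bimultiplicative map $\varepsilon:Q\times Q\to\{\pm1\}$ with
$\varepsilon(\al,\al)=(-1)^{(\al,\al)/2}$. Let $\C_\varepsilon[Q]$ have
basis $e^\al$ and product $e^\al e^\beta=\varepsilon(\al,\beta)e^{\al+\beta}$,
and set
\[
\V=\C[\mathcal H_{i,-r}]_{i\in I,r>0}\otimes\C_\varepsilon[Q].
\]
Let $z^{\partial_i}$ multiply $f\otimes e^\beta$ by $z^{(\al_i,\beta)}$. On
$\V[[\hbar]]$ define
\begin{align*}
\sA_i(z)&=\exp\Bigl(\sum_{r>0}\frac1r\Bigl(
 \bigl((z+\eta)^r+(z-\eta)^r\bigr)\mathcal H_{i,-r}
 -z^r\!\!\sum_{j:\,a_{ij}=-1}\!\!\mathcal H_{j,-r}\Bigr)\Bigr)e^{\al_i},\\
\sB_i(z)&=\exp\Bigl(-\sum_{r>0}z^{-r}
 \frac{\partial}{\partial\mathcal H_{i,-r}}\Bigr)z^{\partial_i},
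\end{align*}
and put
\begin{gather*}
\bX_i^\pm(z)=\sA_i(z\mp\eta)^{\pm1}\,\sB_i(z)^{\pm1},\\
\bH_i^+(z)=\sB_i(z+\eta)\,\sB_i(z-\eta)^{-1},\qquad
\bH_i^-(z)=\sA_i(z-\eta)\,\sA_i(z+\eta)^{-1}.
\end{gather*}
Shifts are expanded in powers of $\hbar$. Since
$(e^{\al_i})^{-1}=-e^{-\al_i}$, these are exactly the operators of
\cite[\S5.1]{GRW}.

The $\sA$'s are power series in $z$ and $\hbar$, and the $\sB$'s send each
vector of $\V$ to a Laurent polynomial in $z$. So, modulo any power of
$\hbar$, a product with all $\sA$'s to the left of all $\sB$'s sends each
vector to a Laurent series with exponents bounded below in every variable.
This justifies the products and substitutions below. The series
$\bH_i^\pm(z)$ are of the form required of $h_i^\pm(z)$.

\begin{theorem}[{\cite[Thm.~5.5]{GRW}}]\label{T:vertex}
The assignment $x_i^\pm(z)\mapsto\bX_i^\pm(z)$,
$h_i^\pm(z)\mapsto\bH_i^\pm(z)$, $\mathsf c\mapsto1$ defines a
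representation of $DY^{\mathsf c}_\hbar(\g)$ on $\V[[\hbar]]$.
\end{theorem}

\begin{proof}
The $\sB$'s commute with each other, and
$\sA_i(z)\sA_j(w)=(-1)^{a_{ij}}\sA_j(w)\sA_i(z)$. This gives \eqref{D1}. The
exponential in $\sB_i(z)$ substitutes $\mathcal H_{i,-r}-z^{-r}$ for
$\mathcal H_{i,-r}$. Hence
\begin{equation}\label{contr}
\sB_i(z)\sA_j(w)=\kappa_{ij}(u)\,\sA_j(w)\sB_i(z),\qquad
\kappa_{ij}(u)=\begin{cases}u^2-\eta^2&i=j,\\ u^{a_{ij}}&i\ne j,\end{cases}
\end{equation}
where we always expand in negative powers of the variable carried by $\sB$.
Note that
\begin{equation}\label{kappa}
\kappa_{ij}(-u)=(-1)^{a_{ij}}\kappa_{ij}(u),\qquad
G(u):=\frac{\kappa_{ij}(u+\eta)}{\kappa_{ij}(u-\eta)}
=\frac{u+\hbar d_{ij}}{u-\hbar d_{ij}}.
\end{equation}

\smallskip\noindent\textit{The relations \eqref{D2}--\eqref{D4}.}
By \eqref{contr} and \eqref{kappa},
\begin{align*}
\bH_i^+(z)\bH_j^-(w)&=G(u+\eta)\,G(u-\eta)^{-1}\,\bH_j^-(w)\bH_i^+(z),\\
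\bH_i^+(z)\bX_j^\pm(w)&=G(u\pm\eta)^{\pm1}\,\bX_j^\pm(w)\bH_i^+(z),\\
\bX_j^\pm(w)\bH_i^-(z)&=G(-u)^{\pm1}\,\bH_i^-(z)\bX_j^\pm(w).
\end{align*}
Clearing denominators gives the three relations.

\smallskip\noindent\textit{The relations \eqref{D5} and \eqref{D6}.}
For signs $a,b=\pm1$, let
\[
N=\sA_i(z-a\eta)^a\,\sA_j(w-b\eta)^b\,\sB_i(z)^a\,\sB_j(w)^b.
\]
Then
\begin{equation}\label{two}
\bX_i^a(z)\bX_j^b(w)=\kappa_{ij}(u+b\eta)^{ab}N,\qquad
\bX_j^b(w)\bX_i^a(z)=\kappa_{ij}(u-a\eta)^{ab}N,
\end{equation}
expanded in $z^{-1}$ and in $w^{-1}$ respectively. For $a=b=\pm1$, the
functions $(u\mp\hbar d_{ij})\kappa_{ij}(u\pm\eta)$ and
$(u\pm\hbar d_{ij})\kappa_{ij}(u\mp\eta)$ are the same polynomial. This
gives \eqref{D5}.

For $a=1$ and $b=-1$, both coefficients in \eqref{two} are expansions of
$\kappa_{ij}(u-\eta)^{-1}$. This is a polynomial if $i\ne j$. If $i=j$, it
is $\hbar^{-1}((u-\hbar)^{-1}-u^{-1})$, and its two expansions differ by
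$\hbar^{-1}(\delta(w+\hbar,z)-\delta(w,z))$. In that case $N$ equals
$\bH_i^+(w+\eta)$ at $z=w+\hbar$ and $\bH_i^-(z)$ at $w=z$. This gives
\eqref{D6}.

\smallskip\noindent\textit{The relation \eqref{D7}.}
For $a_{ij}=0$ it follows from \eqref{two}. Let $a_{ij}=-1$ and
$v=z_1-z_2$. Put $\mu_k=(z_k-w\pm\eta)^{-1}$, expanded in $z_k^{-1}$, and
$\nu_k=(z_k-w\mp\eta)^{-1}$, expanded in $w^{-1}$. Insert $\bX_j^\pm(w)$
after, between or before the factors of $\bX_i^\pm(z_1)\bX_i^\pm(z_2)$. As
in \eqref{two}, we get a common normally ordered product, symmetric in
$z_1,z_2$, multiplied by $v(v\pm\hbar)$ and by $\mu_1\mu_2$, $\mu_1\nu_2$ or
$\nu_1\nu_2$ respectively. We have
\[
v\mu_1\mu_2=\mu_2-\mu_1,\qquad (v\pm\hbar)\mu_1\nu_2=\nu_2-\mu_1,\qquad
v\nu_1\nu_2=\nu_2-\nu_1.
\]
After summing over the two orders of $z_1,z_2$, the three coefficients
therefore become
\[
2v(\mu_2-\mu_1),\qquad v(\mu_2-\mu_1+\nu_2-\nu_1),\qquad 2v(\nu_2-\nu_1).
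\]
Relation \eqref{D7} is their combination with weights $1,-2,1$, which is
zero.
\end{proof}

\subsection{Tensor powers}

Theorem 6.9 of \cite{GRW} also asserts the injectivity of the map $\Psi_u$
used there to prove the PBW theorem. We have not needed this map. For
completeness we deduce its injectivity, by essentially the same classical
separation argument as in \cite{GRW}.

Let $\g$ be simply laced affine. Attach a new node to the node $0$, and let
$\mathring\V$ be the space $\V$ of the enlarged diagram, graded by
$\deg\mathcal H_{i,-r}=-r$ and $\deg e^\beta=-\frac12(\beta,\beta)$. At
$\hbar=0$, the $\bX_i^\pm(z)$ with $i\in I$ are the Frenkel-Kac operators of
a nondegenerate lattice containing $Q$. They define a faithful
representation of the toroidal Lie algebra \cite[Prop.~4.3]{MRY}, and hence
of its subalgebra $\s$.

The map $\Psi_u$ is a family of homomorphisms $(\varrho^k_u)_{k\ge0}$, where
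$u$ is now a formal parameter. Here $\varrho^0_u$ is the counit, and
$\varrho^k_u$ is the iterated coproduct of \cite[Thm.~6.2]{GNW} followed by
the vertex representation at $\hbar=1$ in each of the $k$ factors. Its values
are Laurent series in $u$ whose coefficients are formal sums of homogeneous
operators on $\mathring\V^{\otimes k}$. We need only its leading terms. The
coproduct sends $x^\pm_{i0}$ to
$x^\pm_{i0}\otimes1+u^{\pm1}\otimes x^\pm_{i0}$, and $T(h)$ is primitive up
to terms with coefficients in $\F_0\otimes\F_0$. The vertex operators are
homogeneous when $z$ and $\hbar$ have degree $1$. Writing $(\cdot)_a$ for
the action in the $a$-th factor, it follows that
\begin{align*}
\varrho^k_u(x^\pm_{i0})&=\textstyle\sum_au^{\pm(a-1)}(X^\pm_{i0})_a
 +(\text{degree}<0),\\
\varrho^k_u(T(h_i))&=\textstyle\sum_a(H_{i1})_a+(\text{degree}<1).
\end{align*}

\begin{corollary}
The map $\Psi_u$ is injective.
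\end{corollary}

\begin{proof}
Suppose that $\Psi_u(y)=0$ with $y\in\F_r\setminus\F_{r-1}$. The component
of degree $r$ of $\varrho^k_u(y)$ is a Laurent polynomial in $u$. Its value
at $u=1$ is the action on $\mathring\V^{\otimes k}$ of the symbol of $y$,
which is a nonzero element of $\gr Y=U(\s)$. So the annihilator of
$M=\bigoplus_{k\ge0}\mathring\V^{\otimes k}$ in $U(\s)$ is nonzero.

Choose a nonzero $p$ in this annihilator of least order $n$ for the standard
filtration $U_n$ of $U(\s)$. Then $U_{n-1}$ acts faithfully on $M$. The
element $\Delta(p)-p\otimes1-1\otimes p$ lies in $U_{n-1}\otimes U_{n-1}$
and kills $M\otimes M$, so it is zero. Thus $p$ is primitive and lies in
$\s$, which contradicts the faithfulness of $\mathring\V$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{T:min}}\label{app}

The theorem is due to Levendorskii \cite{Le2}, with one additional relation
which was removed in \cite{GNW}. The opening paragraph and Step 1 below
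follow those papers. The remaining steps use conjugation by $h_i(u)$ to
shorten the computations.

Work in the algebra with the small presentation. It suffices to define the
missing generators by formulas valid in $Y$ and to prove
\eqref{HH}--\eqref{S}. The $T(h)$ commute with each other and with the
$h_{i0}$, and \eqref{T} holds for $q=0$. Put
\[
x^\pm_{jr}=(\pm\ad T(h))^rx^\pm_{j0}\quad\text{with }\al_j(h)=1,\qquad
h_{jr}=[x^+_{jr},x^-_{j0}].
\]
This does not depend on $h$, and \eqref{H0} and \eqref{T} hold for all $q$.

\smallskip\noindent\textit{Step 1: \eqref{XX} and \eqref{R} for $i\ne j$.}
The roots $\al_i,\al_j$ are linearly independent on $\h'$. So suitable
operators $\ad T(h)$ raise $r$ and $q$ separately, and both relations follow
from the case $r=q=0$.

\smallskip\noindent\textit{Step 2: \eqref{XX} for $i=j$.}
Suppose that this holds at every node for $r+q\le n$, where $n\ge1$.
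Applying $\ad T(h)$ shows that $[T(h),h_{kr}]=0$ for $r<n$ and that
$[T(h),h_{kn}]=\al_k(h)\xi_k$, where
\[
\xi_k=[x^+_{k,r+1},x^-_{kq}]-[x^+_{kr},x^-_{k,q+1}]
\quad\text{for any $r,q$ with }r+q=n.
\]
We must show that $\xi_k=0$. For $n=1$ this is one of the given relations.

Let $n\ge2$, let $i,j$ be adjacent, and put $d=d_{ij}$. By Step 1 and
\eqref{RP}, we have $P^\pm_{ji}(r,q)=0$ for $r<n$. So conjugation of
$x_i^\pm[f]$ by $h_j(u)$ is given by \eqref{conj} modulo $u^{-n-2}$. We
compute $h_j(u)h_{i1}h_j(u)^{-1}$ modulo $u^{-n-2}$ in two ways. From
$h_{i1}=T(h_i)+\frac12h_{i0}^2$ we get
\[
h_{i1}-2d\,\xi_j\,u^{-n-1}.
\]
Next, let $\langle\cdot\rangle$ be the linear map
$z_1^rz_2^q\mapsto[x^+_{ir},x^-_{iq}]$. From $h_{i1}=\langle z_1\rangle$ we
get
\[
\Bigl\langle z_1\frac{g_{ij}(u-z_1)}{g_{ij}(u-z_2)}\Bigr\rangle
=h_{i1}+2d\Bigl\langle\frac{(z_1-z_2)\,z_1}{(u-z_1-d)(u-z_2+d)}\Bigr\rangle
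\equiv h_{i1}+2dn\,\xi_i\,u^{-n-1}.
\]
Indeed, $\langle(z_1-z_2)z_1^rz_2^q\rangle$ is $0$ for $r+q<n$ and $\xi_i$
for $r+q=n$. Moreover, the coefficient of $u^{-k-1}$ in
$z_1/((u-z_1-d)(u-z_2+d))$ is a sum of $k$ monomials of degree $k$, plus
terms of lower degree.

Thus $\xi_j=-n\xi_i$, and by symmetry $\xi_i=-n\xi_j$. As $n\ge2$, both
vanish. This proves \eqref{XX}, and with it \eqref{conj} for $i\ne j$. It
also shows that $T(h)$ commutes with every $h_{kr}$.

\smallskip\noindent\textit{Step 3: the remaining relations.}
If $d_{ki}\ne0$, the coefficients of $\prod_ag_{ki}(u-z_a)^{\pm1}$ generate
the ring of symmetric polynomials in the $z_a$. This is because the
coefficient of $u^{-p-1}$ in its logarithm is $\pm2d_{ki}\sum_az_a^p$ plus a
combination of lower power sums.

The element $R^\pm_{ii}(r,q)$ is symmetric in $r$ and $q$. So repeated
conjugation of $R^\pm_{ii}(0,0)=0$ by $h_k(u)$, with $k$ adjacent to $i$,
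gives \eqref{R} for $i=j$. Then \eqref{RP} gives $P^\pm_{ii}(p,0)=0$, and
applying $\ad T(h)$ gives $P^\pm_{ii}(p,q)=0$. Now \eqref{conj} holds for
all $i,j$. Conjugating $h_j[ff']=[x_j^+[f],x_j^-[f']]$ by $h_i(u)$ gives
\eqref{HH}.

Finally, consider the space of symmetric $F$ with $S^\pm_{ij}[F]=0$. It
contains $1$. It is stable under multiplication by $z_0$, as we see by
applying $\ad T(h)$ with $\al_i(h)=0$ and $\al_j(h)=1$. Conjugating by
$h_i(u)$, we see that it is also stable under multiplication by the
coefficients of $\prod_{a=1}^mg_{ii}(u-z_a)^{\pm1}$. So it contains every
symmetric $F$, which proves \eqref{S}. \qed

\end{document}
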